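# Szegő–Widom asymptotics with arbitrary poles, weights and complex extremal points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eichinger, Lukić and Young proved Szegő–Widom asymptotics for extremal rational functions on regular Parreau–Widom subsets of the line satisfying the Direct Cauchy Theorem. Their poles are real, stay away from the set and have a limit distribution. Their extremal points are real, and there is no weight. We remove all these restrictions. The poles need only satisfy a Blaschke-type divergence condition, and this condition is sharp. At non-real points the limit solves an extremal problem with the constraint $|f_+|+|f_-|\le1$. As a consequence we obtain the asymptotics of weighted Chebyshev polynomials on finite unions of arcs of a circle, and on homogeneous Cantor subsets of a circle.

## 1. Introduction

### Setting

Let $E\subset\mathbb R$ be compact, non-polar and regular for the Dirichlet problem, and let $\Omega=\hat{\mathbb C}\setminus E$. Let $G(z,c)$ be the Green function, extended by $0$ on $E$, and let $\omega_z$ be harmonic measure. Put $\omega=\omega_\infty$ and $H[\phi](z)=\int\phi\,d\omega_z$. The components of $\hat{\mathbb R}\setminus E$ are the gaps $I_0\ni\infty,I_1,I_2,\dots$. We assume the Parreau–Widom condition
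$$h:=\sum_{j\ge1}h_j<\infty,\qquad h_j=\max_{I_j}G(\cdot,\infty).$$

We represent character-automorphic functions by their branches on the simply connected domain $\Omega_0=\mathbb C_+\cup I_0\cup\mathbb C_-$. A *character* is a sequence $\alpha=(\alpha_j)_{j\ge1}$ of unimodular numbers. Characters form a compact group in the product topology. The space $H^\infty(\alpha)$ consists of the bounded holomorphic $f$ on $\Omega_0$ such that $f|_{\mathbb C_+}$ continues through each $I_j$ to $\alpha_jf|_{\mathbb C_-}$. On $I_j$ we use the value from above. The modulus $|f|$ is continuous on $\Omega$. We write $f_\pm$ for the nontangential limits on $E$ from $\mathbb C_\pm$.

For uniformly bounded sequences, $f_n\to f$ means locally uniform convergence on $\Omega_0$. By Vitali's theorem this is equivalent to locally uniform convergence on the universal cover of $\Omega$.

The *Widom maximizer* $W_{\alpha,\zeta}$ maximizes $\operatorname{Re}f(\zeta)$ over the unit ball of $H^\infty(\alpha)$. By Widom's theorem [13], $W_{\alpha,\zeta}(\zeta)>0$. We assume throughout the Direct Cauchy Theorem (DCT), in the form used in [8]: the map $\alpha\mapsto W_{\alpha,\infty}(\infty)$ is continuous. Finite unions of intervals satisfy all these assumptions. So do Carleson-homogeneous sets [11].

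A *divisor* $D$ is a finite collection of points of $\Omega$, with multiplicities $D(c)$. Let $L(D)$ be the space of rational functions with poles bounded by $D$. Put
$$G_D=\sum_cD(c)G(\cdot,c),\qquad \Sigma(D)=\sum_cD(c)\min\{1,G(c,\infty)\}.$$
A *Szegő weight* is an upper semicontinuous $w:E\to[0,\infty)$ with $\log w\in L^1(\omega)$. Define $B_D$ and $O_w$, up to unimodular constants, by
$$|B_D|=e^{-G_D},\qquad |O_w|=e^{H[\log w]}.$$
Denote their characters by $\chi_D$ and $\chi_w$.

For $\zeta\in\Omega$, call $F$ *extremal for $(D,w,\zeta)$* if it maximizes $|(FB_D)(\zeta)|$ among all $F\in L(D)$ with $w|F|\le1$ on $E$. If $D(\zeta)=0$, this is the residual problem of maximizing $|F(\zeta)|$. Otherwise it is the Chebyshev problem of maximizing the leading coefficient at $\zeta$. Semicontinuity of $w$ is no real restriction, since upper regularization of a bounded weight does not change the constraint.

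### Previous results

For $w=1$ and real extremal points, Szegő–Widom asymptotics is the statement
$$F_nB_{D_n}-\tfrac12W_{\chi_{D_n},\zeta_n}\to0.\tag{1}$$

* For Chebyshev polynomials, (1) is due to Christiansen, Simon and Zinchenko [3] for finitely many gaps, and to the same authors with Yuditskii [4] for the sets considered here. Residual polynomials at real points are treated in [5].
* Eichinger, Lukić and Young [8] proved (1) for real poles that stay in a compact subset of $\Omega$ and have a limit distribution.
* For general weights on infinite-gap sets, the best results I know are upper and lower bounds for the norms, due to Christiansen, Simon and Zinchenko [6] and to Alpan and Zinchenko [1].
* Non-real problems have been solved for connected sets: an interval (Yuditskii [14]), a circular arc (Thiran and Detaille [12], Eichinger [9], and with weights [7]), and an analytic arc (Buchecker, Eichinger, Rubin and Wennman [2]). The case of several components is listed as open in [2]. Eichinger and Yuditskii [10] treat the related Ahlfors problem for systems of intervals and circular arcs.

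### New results

Let
$$\mathcal A(\alpha)=\{f\in H^\infty(\alpha):|f_+|+|f_-|\le1\text{ a.e. on }E\},\qquad M(\alpha,\zeta)=\sup_{f\in\mathcal A(\alpha)}|f(\zeta)|.$$
This is the character-automorphic version of the problem used for one arc in [2]. Proposition 6 shows that $M$ is positive and continuous, and that there is a unique maximizer $V_{\alpha,\zeta}$ that is positive at $\zeta$. It also shows that $V_{\alpha,\zeta}=\frac12W_{\alpha,\zeta}$ when $\zeta\in\hat{\mathbb R}$.

**Theorem 1.** *Let $w$ be a Szegő weight, let $D_n$ be any divisors in $\Omega$ with $\Sigma(D_n)\to\infty$, and let the points $\zeta_n$ lie in a compact subset of $\Omega$. Let $F_n$ be extremal for $(D_n,w,\zeta_n)$, normalized by $(F_nB_{D_n}O_w)(\zeta_n)>0$. Put $\alpha_n=\chi_{D_n}\chi_w$. Then*
$$F_nB_{D_n}O_w-V_{\alpha_n,\zeta_n}\to0\tag{2}$$
*locally uniformly on the universal cover of $\Omega$.*

**Theorem 2.** *Let $c_1,c_2,\ldots\in\Omega$, let $D_n$ consist of $c_1,\dots,c_n$, and take $w=1$ and $\zeta_n=\zeta\in\Omega$. Then (2) holds if and only if $\sum_k\min\{1,G(c_k,\infty)\}=\infty$.*

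By Harnack's inequality, for each compact $K\subset\Omega$ there is $c_K>0$ with
$$G_D\ge c_K\,\Sigma(D)\quad\text{on }K.\tag{3}$$
Likewise, changing the base point $\infty$ changes $\Sigma$ only by a bounded factor. So both theorems are Möbius invariant, and they apply to proper compact subsets of any circle on the sphere.

Under the hypotheses of [8], $\Sigma(D_n)$ grows linearly, so Theorem 1 contains the Szegő–Widom theorem of [8]. It also allows the poles to converge to $E$. For $E=[-1,1]$, examples are $c_k=1+k^{-2}$ and $c_k=i/k$.

On the unit circle, take $D_n=n\cdot\infty$ and $\zeta_n=\infty$, and let $f_\pm$ be the boundary values from the two sides of the circle. This gives the following.

**Corollary 3.** *Let $K$ be a proper compact subset of the unit circle whose complement is a regular Parreau–Widom domain with DCT, for example a finite union of arcs. Let $w$ be a Szegő weight on $K$. Let $T_n$ be the monic polynomial of degree $n$ minimizing $t_n=\sup_Kw|T_n|$. Write $B=B_\infty$ and $\chi=\chi_\infty$, with $zB(z)\to\operatorname{cap}K$ at $\infty$ and $O_w(\infty)>0$. Then*
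$$\frac{t_n}{(\operatorname{cap}K)^n}=\frac{\exp\int\log w\,d\omega}{M(\chi^n\chi_w,\infty)}+o(1),\qquad \frac{T_nB^nO_w}{t_n}-V_{\chi^n\chi_w,\infty}\to0 .$$
*In particular, the Widom factors $t_n/(\operatorname{cap}K)^n$ are asymptotically almost periodic.*

The hypotheses on $E$ are those of [8]; I do not weaken them. Besides classical function theory and Widom's theorem, the proofs use one published result.

**Theorem A** ([4, Theorem 5.1]; see also [8, 10]). *Let $S\subset\bigcup_{j\ge1}I_j$ have at most one point in each gap. Let $B_S$ have modulus $\exp(-\sum_{s\in S}G(\cdot,s))$ and character $\beta$. Then $|B_S|=|W_{\beta,\infty}|$.*

The upper bound (§4) is a weak convergence argument. For the lower bound (§6) we build trial functions whose squared modulus is a sum of two squares, one of which comes from a real Chebyshev problem. This controls the supremum norm on all of $E$ without requiring uniform asymptotics there.

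## 2. Preliminaries

Put $f^*(z)=\overline{f(\bar z)}$. This operation preserves $H^\infty(\alpha)$, and $(f^*)_\pm=\overline{f_\mp}$. We use two standard facts about uniformly bounded sequences $f_n\in H^\infty(\alpha_n)$.

* **(N1)** If $f_n\to f$, then $(f_n)_\pm\to f_\pm$ weak-$*$. This holds for any bounded convergent sequence of holomorphic functions in a half-plane.
* **(N2)** If $|f_n|\to|f|$ pointwise on $\mathbb C_+$, where $0\ne f\in H^\infty(\alpha)$, then $\alpha_n\to\alpha$. Indeed, every limit point of $(f_n)$ is a unimodular multiple of $f$.

For non-real $z$, let $\lambda_z(dx)=\frac{|\operatorname{Im}z|\,dx}{\pi|x-z|^2}$ be the Poisson measure on $\mathbb R$. Superharmonicity gives
$$\int G(x,c)\,\lambda_z(dx)\le G(z,c).\tag{4}$$
Testing on continuous functions gives $\omega_z=\lambda_z|_E+\int_{\mathbb R\setminus E}\omega_x\,\lambda_z(dx)$. Hence every $\phi\in L^1(\omega)$ is Lebesgue integrable on $E$, and
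$$H[\phi](z)=\int_E\phi\,d\lambda_z+\int_{\mathbb R\setminus E}H[\phi]\,d\lambda_z.\tag{5}$$
In particular $H[\phi]_\pm=\phi$ a.e. on $E$.

If $\deg D=N$, the elements of $L(D)$ are the functions $F=P/R_D$ with $\deg P\le N$, where $R_D=\prod_{c\ne\infty}(z-c)^{D(c)}$. Comparing singularities and boundary values gives
$$\log|FB_D|=\log|P|-NG(\cdot,\infty)-H[\log|R_D|].\tag{6}$$
So if $P$ has no zeros in $\mathbb C_+$, then $\log|FB_D|$ is the Poisson integral in $\mathbb C_+$ of its boundary values.

The following maximum principle is known for Parreau–Widom sets (cf. [11]). We include a proof.

**Lemma 4.** *If $f\in H^\infty(\alpha)$ and $|f_\pm|\le1$ Lebesgue-a.e. on $E$, then $|f|\le1$.*

*Proof.* The function $u=\log^+|f|$ is subharmonic in $\Omega$, and $u(z)\le C\sum_{j\ge0}\lambda_z(I_j)$ for non-real $z$. Let $\omega^\varepsilon$ be harmonic measure at $\infty$ for $\{G(\cdot,\infty)>\varepsilon\}$, where $\varepsilon\to0$ through non-critical values. By Harnack's inequality it suffices to show that $\int u\,d\omega^\varepsilon\to0$.

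For fixed $j$ we have $\int\lambda_z(I_j)\,d\omega^\varepsilon(z)\to0$. Indeed, $\lambda_z(I_j)\to0$ uniformly as $z\to E$ away from the two endpoints of $I_j$, and $\omega^\varepsilon$ converges weakly to the atomless measure $\omega$. It remains to dominate these integrals by a summable sequence.

On $\mathbb C_+$ put
$$\theta(z)=i\int\log(z-x)\,d\omega(x)-i\log\operatorname{cap}E.$$
Then $\operatorname{Im}\theta=G(\cdot,\infty)$, and $\theta$ is injective because $\operatorname{Re}\theta'>0$. On the level curve, $d\omega^\varepsilon=|d\theta|/2\pi$. For $j\ge1$, $\theta$ maps $I_j$ onto a slit $t_j+i(0,h_j]$. Comparing boundary values on $I_j$ gives
$$\lambda_z(I_j)\le2\lambda_{\theta(z)}([t_j-h_j,t_j+h_j]).$$
By symmetry in the real axis,
$$\int\lambda_z(I_j)\,d\omega^\varepsilon(z)\le\frac2\pi\int_{\mathbb R}\lambda_{t+i\varepsilon}([t_j-h_j,t_j+h_j])\,dt=\frac{4h_j}\pi.$$
Dominated convergence finishes the proof. ∎

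Apply the lemma to the function of modulus $\exp H[1_A]$, where $A\subset E$ is Lebesgue null. It gives $\omega(A)=0$. Together with (5), this shows that $\omega$ and Lebesgue measure on $E$ have the same null sets. In particular, $E$ has positive length.

For real $\eta\in L^1(E,dx)$ put
$$C_\eta(z)=\frac1{\pi i}\int_E\frac{\eta(x)\,dx}{x-z}.$$
This function is single-valued and holomorphic in $\Omega$. Its real part equals $\pm\int_E\eta\,d\lambda_z$ in $\mathbb C_\pm$ and vanishes on the gaps.

For bounded $a,b\ge0$ with $\log a,\log b\in L^1(\omega)$, define
$$O_{a,b}=O_{\sqrt{ab}}\,\exp\big(\tfrac12C_{\log(a/b)}\big).$$
By (5),
$$\log|O_{a,b}(z)|=\int_E\log a\,d\lambda_z+\frac12\int_{\mathbb R\setminus E}H[\log ab]\,d\lambda_z,\qquad z\in\mathbb C_+.\tag{7}$$
The same holds in $\mathbb C_-$ with $\log b$ in the first integral. Thus $O_{a,b}$ is bounded, with boundary modulus $a$ from above and $b$ from below. Its character depends only on the product $ab$.

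**Lemma 5.** *Let $0\ne f\in H^\infty(\alpha)$. Then $\log|f_\pm|\in L^1(\omega)$, and $f=\Theta\,O_{|f_+|,|f_-|}$ with $|\Theta|\le1$. Moreover, there are divisors $Y_k$ in $\mathbb C\setminus\mathbb R$ with $|B_{Y_k}|\to|\Theta|$ locally uniformly.*

*Proof.* Lemma 4 gives $|f|\le|O_{|f_+|+\varepsilon,|f_-|+\varepsilon}|$. Evaluating at a gap point where $f\ne0$ and letting $\varepsilon\downarrow0$ gives the integrability. The same limit at other points gives $|\Theta|\le1$.

The class of locally uniform limits of functions $|B_Y|$, with $Y$ non-real, is closed under products and limits. It contains $|B_c|$ for every $c\in\Omega$.

A Martin kernel has the form $k=\lim G(\cdot,c_m)/G(\infty,c_m)$ with $c_m\to E$. By regularity, $G(\infty,c_m)\to0$. So for $t>0$,
$$tk=\lim_m\big\lfloor t/G(\infty,c_m)\big\rfloor\,G(\cdot,c_m),$$
and the class contains $e^{-tk}$. By Martin's representation theorem it contains $e^{-s}$ for every harmonic $s\ge0$. By the Riesz decomposition, $-\log|\Theta|$ is such an $s$ plus a convergent sum of Green functions. ∎

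## 3. The limit problem

**Proposition 6.**

1. *$M$ is positive, attained, and jointly continuous.*
2. *Every maximizer satisfies $|f_+|+|f_-|=1$ a.e.*
3. *The maximizer is unique up to a unimodular constant.*
4. *If $\zeta\in\hat{\mathbb R}\setminus E$, then $V_{\alpha,\zeta}=\frac12W_{\alpha,\zeta}$.*

*Proof.* (1) We have $M>0$ because $\frac12W_{\alpha,\zeta}\in\mathcal A(\alpha)$. By Lemma 4, elements of $\mathcal A(\alpha)$ are bounded by $1$.

The constraint says that $|f_++\tau f_-|\le1$ a.e. for a countable dense set of unimodular $\tau$. So by (N1), if $\alpha_n\to\alpha$, every limit of functions $f_n\in\mathcal A(\alpha_n)$ lies in $\mathcal A(\alpha)$. This gives attainment and upper semicontinuity.

By DCT and normality,
$$W_{\beta,\infty}\to1\quad\text{as }\beta\text{ tends to the trivial character}.\tag{8}$$
The functions $fW_{\alpha_n/\alpha,\infty}\in\mathcal A(\alpha_n)$, for $f\in\mathcal A(\alpha)$, now give lower semicontinuity.

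(2) Suppose that a maximizer $f$ has $|f_+|+|f_-|\le1-\delta$ on a set $A$ of positive measure. Let $\eta=t1_A$ with $t>0$ small, and put $\kappa=C_\eta-i\operatorname{Im}C_\eta(\zeta)$.

If $\zeta$ is non-real, then $\kappa(\zeta)$ is real and nonzero. Both $fe^{\kappa}$ and $fe^{-\kappa}$ lie in $\mathcal A(\alpha)$, and one of them is larger than $f$ at $\zeta$. This is a contradiction.

If $\zeta\in\hat{\mathbb R}$, then $\kappa(\zeta)=0$ and $\kappa\not\equiv0$. Choose a rational $r$ whose only pole is $\zeta$, with $|r|\le1$ on $E$, such that $r\sinh^2\kappa$ has a finite positive value at $\zeta$. The function $g=\cosh^2\kappa+r\sinh^2\kappa$ is bounded and holomorphic in $\Omega$, and $g(\zeta)>1$. Also
$$|g_\pm|\le|\cosh\kappa_\pm|^2+|\sinh\kappa_\pm|^2=\cosh2\eta.$$
So $fg\in\mathcal A(\alpha)$, again a contradiction.

(3) Let $f$ and $g$ be maximizers with $f(\zeta)=g(\zeta)=M(\alpha,\zeta)$. Put $d=|f_+|-|g_+|$, which equals $|g_-|-|f_-|$ by (2). Let
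$$\kappa=C_d-i\operatorname{Im}C_d(\zeta),\qquad \varphi=\tfrac12(fe^{-\kappa}+ge^{\kappa}).$$
Then $\varphi(\zeta)=M(\alpha,\zeta)\cosh\kappa(\zeta)\ge M(\alpha,\zeta)$, and
$$|\varphi_+|+|\varphi_-|\le\tfrac12\big[(1+d)e^{-d}+(1-d)e^{d}\big]=\cosh d-d\sinh d\le1.$$
The last inequality is strict where $d\ne0$. So $\varphi$ is a maximizer, and (2) forces $d=0$ a.e.

Applying (2) to $(f+g)/2$ gives $|f_++g_+|=|f_+|+|g_+|$. Hence $f_+=g_+$ a.e. on $E$, and so $f=g$.

(4) Given $f\in\mathcal A(\alpha)$, choose a unimodular $\tau$ with $\tau f^*(\zeta)=f(\zeta)$. By Lemma 4, $|f+\tau f^*|\le1$. Hence $2|f(\zeta)|\le W_{\alpha,\zeta}(\zeta)$, and $\frac12W_{\alpha,\zeta}$ is a maximizer. ∎

*Example.* Let $E=[-1,1]$ and $z=(u+u^{-1})/2$ with $|u|<1$, and let $\zeta$ correspond to $u=ir$. Maximizing the Poisson integral of $\log|f|$ over each pair of boundary points $u,\bar u$ gives $V=(1-iru)^2/(2+2r^2)$. Thus $1/M=2/(1+r^2)$. A circular arc of half-angle $\vartheta$ corresponds to $r=\tan(\vartheta/4)$. Corollary 3 then recovers the limit $2\cos^2(\vartheta/4)$ of [12].

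## 4. The upper bound

**Proposition 7.** *Let $\Sigma(D_n)\to\infty$ and $\chi_{D_n}\chi_w\to\alpha$. Let $F_n\in L(D_n)$ satisfy $w|F_n|\le1$ on $E$. Then $Q_n=F_nB_{D_n}O_w$ satisfies $|Q_n|\le1$, and every limit point of $(Q_n)$ lies in $\mathcal A(\alpha)$.*

*Proof.* Each $Q_n$ is bounded and $|Q_{n,\pm}|=w|F_n|$ a.e. So $|Q_n|\le1$ by Lemma 4.

Assume that $Q_n\to Q$. Put
$$\Lambda_n=B_{D_n}B_{D_n}^*,\qquad v=(O_w)_+/(O_w)_-,\qquad u_n=v\Lambda_{n,+}.$$
By (3), $\Lambda_n\to0$. Almost everywhere on $E$,
$$|u_n|=1,\qquad u_n^{-1}=\bar v\Lambda_{n,-},\qquad Q_{n,+}=u_nQ_{n,-}.$$
The last identity holds because $F_n$ has the same boundary values from both sides.

For $m\ge1$, apply (N1) to $\Lambda_n^m$ and to $\Lambda_n^mQ_n$. We find that $u_n^{\pm m}$, $u_n^mQ_{n,+}$ and $u_n^{-m}Q_{n,-}$ tend to $0$ weak-$*$. So the weak-$*$ limit of $u_n^mQ_{n,-}$ is $Q_-$ for $m=0$, is $Q_+$ for $m=1$, and is $0$ for all other integers $m$.

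Let $K_N(u)=\sum_{|m|<N}(1-|m|/N)u^m\ge0$ be the Fejér kernel, and fix $|\tau|=1$. Taking weak-$*$ limits in
$$|K_N(\tau u_n)Q_{n,-}|\le K_N(\tau u_n)$$
gives $|Q_-+(1-1/N)\tau Q_+|\le1$ a.e. Let $N\to\infty$, and let $\tau$ run through a countable dense set. ∎

## 5. Chebyshev functions with complex poles

This section adapts the band-counting method of [3, 4, 8] to arbitrary poles.

Let $Z$ be a divisor of degree $N\ge1$, and write $R=R_Z$. Let $T=P/R$ be extremal for $(Z,1,\infty)$. By (6), $P$ is a multiple of the Chebyshev polynomial of degree $N$ for the positive continuous weight $1/|R|$. So $T$ is unique up to a unimodular constant, and we take $P$ real. We call $T$ the *Chebyshev function of $Z$*.

By the classical alternation theorem there are points $x_0<\dots<x_N$ in $E$ with $|T(x_k)|=1$, and $P$ has a simple zero $y_k$ in each $(x_{k-1},x_k)$. Put
$$X=TT^*=P^2/(RR^*).$$

For $0<t<1$, the polynomial $P^2-tRR^*$ has degree at most $2N$ and is positive at every $x_k$. At $y_k$ it is negative if $R(y_k)\ne0$, and it has a multiple zero if $R(y_k)=0$. It therefore has exactly two zeros in each $(x_{k-1},x_k)$, counted with multiplicity, and no others. In particular,
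$$|T|\ge1\quad\text{on }I_0.\tag{9}$$

If $X$ is constant, then $Z$ consists of the points $y_k$. These lie in distinct bounded gaps, so $\Sigma(Z)\le h$. Assume from now on that $\Sigma(Z)>h$.

By the zero count, each $y_k$ with $R(y_k)\ne0$ lies in a closed *band* $J_k\subset[x_{k-1},x_k]$, on which $X$ decreases from $1$ to $0$ and then increases to $1$. By the zero count and the open mapping theorem, $\tilde E=X^{-1}([0,1])$ is exactly the union of the bands. Thus $E\subset\tilde E\subset[x_0,x_N]$. If $R(y_k)=0$, we put $J_k=\{y_k\}$.

Define a holomorphic map $\psi:\hat{\mathbb C}\setminus\tilde E\to\mathbb D$ by $X=(1+\psi)^2/(4\psi)$. Then
$$|\psi_+|=1\quad\text{and}\quad 2|T|=|1+\psi_+|\quad\text{on }E.\tag{10}$$

Let $U=-\frac12\log|\psi|$, extended by $0$ on $\tilde E$. This is half the pullback under $X$ of the Green function of $\hat{\mathbb C}\setminus[0,1]$ with pole at $\infty$. Each band covers $[0,1]$ twice, so $\frac1{2\pi}\Delta U$ gives each band mass $1$.

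The function $\frac12(G_Z+G_{\bar Z})-U$ is superharmonic in $\Omega$ and tends to $0$ at $E$. Its logarithmic singularities cancel, except for one of weight $1$ at each $y_k$ with $R(y_k)=0$. Hence
$$\tfrac12(G_Z+G_{\bar Z})-U=G\rho:=\int G(\cdot,x)\,d\rho(x),\tag{11}$$
where $\rho$ is the restriction to $\Omega$ of a sum of probability measures, one on each $J_k$.

A bounded gap lies in a single interval $(x_{k-1},x_k)$, so it meets at most one $J_k$. Therefore $\rho(I_j)\le1$ for $j\ge1$, and $\rho(I_0)=0$.

By (6), $|TB_Z|$ is invariant under conjugation. So $|TB_Z|^2=|X|e^{-G_Z-G_{\bar Z}}$, and (11) yields
$$|2TB_Z|=|1+\psi|\,e^{-G\rho}\quad\text{on }\Omega_0.\tag{12}$$

**Proposition 8.** *Let $\Sigma(Z_n)\to\infty$, and let $T_n,\psi_n$ correspond to $Z_n$.*

1. *$\psi_n\to0$ and $|T_n|\to\infty$ locally uniformly on $\Omega_0$.*
2. *If $\chi_{Z_n}\to\beta$, then $|2T_nB_{Z_n}|\to|W_{\beta,\infty}|$ on $\Omega_0$.*

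*Proof.* (1) The functions $G\rho_n$ are nonnegative and harmonic on $\Omega_0$, and $G\rho_n(\infty)\le h$. So they are locally uniformly bounded there. Now use (3), (11) and (12).

(2) On $\tilde E_n\setminus E$, (11) gives $G\rho_n=G_{Z_n}$. For compact $K\subset\mathbb R\setminus E$, (3) and (4) therefore give
$$c_K\,\Sigma(Z_n)\,\lambda_i(\tilde E_n\cap K)\le\int G\rho_n\,d\lambda_i\le G\rho_n(i)=O(1).$$
So in each fixed gap $I_j$, the length of the interval $J_k\cap I_j$ carrying $\rho_n|_{I_j}$ tends to $0$.

Every subsequence thus has a further subsequence along which, for each $j\ge1$, these intervals are eventually empty or shrink to a point $s_j\in\overline{I_j}$. If $s_j\in I_j$, the whole of $J_k$ eventually lies in $I_j$, so $\rho_n|_{I_j}\to\delta_{s_j}$. In the other cases the potential of $\rho_n|_{I_j}$ tends to $0$ on $\Omega_0$, by regularity.

By Harnack's inequality, the contribution of $I_j$ to $G\rho_n(z)$ is at most $C(z)h_j$ for $z\in\Omega_0$. So (12) and dominated convergence give $|2T_nB_{Z_n}|\to|B_S|$, where $S=\{s_j:s_j\in I_j\}$. By (N2), $B_S$ has character $\beta$. Theorem A identifies the limit as $|W_{\beta,\infty}|$. ∎

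Write $(r)$ for the zeros minus the poles of a rational function $r$.

**Lemma 9.** *Let $\Sigma(D_n)\to\infty$, let $\phi>0$ be continuous on $E$, and let $Y$ be a divisor in $\mathbb C\setminus\mathbb R$. For large $n$ there are $r_n\in L(D_n)$ and divisors $Z_n$ such that*
$$r_n\to\phi\text{ uniformly on }E,\qquad (r_n)+D_n=Y+Z_n,\qquad\Sigma(Z_n)\to\infty.$$

*Proof.* Let $D_n'$ be any divisors with $\Sigma(D'_n)\to\infty$, and let $T_n$ be their Chebyshev functions. For non-real $y$ put $e_{n,y}=1-T_n/T_n(y)$, read as $1$ if $T_n(y)=\infty$. Then $(e_{n,y})+D_n'\ge y$. By Proposition 8(1), $e_{n,y}\to1$ uniformly on $E$.

Thus $e_{n,y}/(z-y)$ belongs to $L(D_n')$ and tends to $1/(z-y)$ uniformly on $E$. These Cauchy kernels span a dense subspace of $C(E)$. So $\phi$ is a uniform limit of a sequence of elements of $L(D_n')$.

Each point contributes at most $1$ to $\Sigma$. We may therefore split $D_n$ into $\deg Y+2$ parts, each with $\Sigma\to\infty$. Use one part to approximate $\phi$. Use one part for a factor $e_{n,y}$ for each point $y$ of $Y$, counted with multiplicity. Let $r_n$ be the product of these functions.

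For large $n$, $r_n$ has no zeros on $E$. So $Z_n=(r_n)+D_n-Y$ is a divisor in $\Omega$, and it contains the unused part of $D_n$. ∎

## 6. Trial functions

**Proposition 10.** *Let $a>b>0$ be continuous on $E$, and let $Y$ be a divisor in $\mathbb C\setminus\mathbb R$. Let $g=O_{a,b}B_Y$ have character $\gamma$. Suppose that $\Sigma(D_n)\to\infty$ and $\chi_{D_n}\to\beta\gamma$. Then there are $\Phi_n\in L(D_n)$ with $|\Phi_n|\le a+b+o(1)$ uniformly on $E$ and*
$$\liminf_n|(\Phi_nB_{D_n})(z)|\ge|g(z)W_{\beta,\infty}(z)|,\qquad z\in\mathbb C_+.$$

*Proof.* **Construction.** By Lemma 9, choose $s_n,r_n\in L(D_n)$ with
$$s_n\to a-b,\qquad r_n\to2\sqrt{ab}\qquad\text{uniformly on }E,$$
and with $(r_n)+D_n=Y+Z_n$, where $\Sigma(Z_n)\to\infty$. Comparing zeros and boundary values gives
$$|r_nB_{D_n}|=|O_{|r_n|}B_YB_{Z_n}|.\tag{13}$$
By (N2), $\chi_{|r_n|}\to\chi_{\sqrt{ab}}$. Hence $\chi_{Z_n}\to\beta$.

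Let $T_n$ be the Chebyshev function of $Z_n$, with associated map $\psi_n$. Then $r_nT_n\in L(D_n)$. Write $s_n=P_1/R_{D_n}$ and $r_nT_n=P_2/R_{D_n}$. The polynomial $P_1P_1^*+P_2P_2^*$ is nonnegative on $\mathbb R$. So it equals $PP^*$ for a polynomial $P$ of degree at most $\deg D_n$ with no zeros in $\mathbb C_+$. Put $\Phi_n=P/R_{D_n}$. Then
$$|\Phi_n|^2=|s_n|^2+|r_nT_n|^2\quad\text{on }\mathbb R.\tag{14}$$
Since $|T_n|\le1$ on $E$, we have there
$$|\Phi_n|^2\le(a-b)^2+4ab+o(1)=(a+b)^2+o(1).$$

Fix $z\in\mathbb C_+$. By the remark after (6),
$$\log|(\Phi_nB_{D_n})(z)|=\int_E\log|\Phi_n|\,d\lambda_z+\int_{\mathbb R\setminus E}\log|\Phi_nB_{D_n}|\,d\lambda_z.\tag{15}$$

**The integral over $E$.** By Proposition 8(1) and (N1), $\psi_{n,+}^m\to0$ weak-$*$ for every $m\ge1$. Expanding the logarithm in a power series gives
$$\int_E\log|1+\xi\psi_{n,+}|\,d\lambda_z\to0\qquad\text{whenever }\|\xi\|_{L^\infty(E)}<1.\tag{16}$$
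By (10) and (14), uniformly on $E$,
$$|\Phi_n|^2=(a-b)^2+ab|1+\psi_{n,+}|^2+o(1)=|a+b\psi_{n,+}|^2+o(1).$$
Also $|a+b\psi_{n,+}|\ge\min_E(a-b)>0$. So (16) with $\xi=b/a$ gives
$$\int_E\log|\Phi_n|\,d\lambda_z\to\int_E\log a\,d\lambda_z.\tag{17}$$

**The integral over the gaps.** By (13) and (14), on $\mathbb R\setminus E$,
$$|\Phi_nB_{D_n}|\ge|O_{|r_n|/2}|\cdot|B_Y|\cdot|2T_nB_{Z_n}|.$$
We integrate the logarithms of the three factors.

The first gives $\frac12\int_{\mathbb R\setminus E}H[\log ab]\,d\lambda_z+o(1)$. By (4), the second gives at least $\log|B_Y(z)|$.

The numerator of $T_n$ has only real zeros. So by the remark after (6), and by (10), the third gives exactly
$$\log|(2T_nB_{Z_n})(z)|-\int_E\log|1+\psi_{n,+}|\,d\lambda_z.$$
The first term tends to $\log|W_{\beta,\infty}(z)|$ by Proposition 8(2). For $|\psi|=1$ and $0<t<1$ we have $t|1+\psi|^2\le|1+t\psi|^2$. By (16), the upper limit of the last integral is therefore at most $-\frac12\log t$. Letting $t\uparrow1$ shows that it is at most $0$.

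Insert these three estimates and (17) into (15), and compare with (7). ∎

## 7. Proof of Theorem 1

It suffices to show that every subsequence has a further subsequence along which (2) holds. So we may assume that $\alpha_n\to\alpha$ and $\zeta_n\to\zeta$. Put
$$m_n(z)=\max\{|(FB_{D_n}O_w)(z)|:F\in L(D_n),\ w|F|\le1\text{ on }E\}.$$

**Claim.** *For every $z\in\Omega$, $\liminf_n m_n(z)\ge M(\alpha,z)$.*

The competing functions are bounded by $1$, so the $m_n$ are locally equicontinuous. It is therefore enough to treat non-real $z$. Conjugation preserves $\Sigma$ and the characters, so we may take $z\in\mathbb C_+$.

Factor $f=V_{\alpha,z}=\Theta O_{|f_+|,|f_-|}$ as in Lemma 5. Put
$$p=\max(|f_+|,|f_-|),\qquad q=\min(|f_+|,|f_-|),\qquad \tilde f=\Theta O_{p,q}.$$
Since $pq=|f_+f_-|$, we have $\tilde f\in H^\infty(\alpha)$. By (7), $|\tilde f(z)|\ge|f(z)|=M(\alpha,z)$.

We make three approximations.

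* Choose $Y_k$ with $|B_{Y_k}|\to|\Theta|$, by Lemma 5.
* Choose continuous $w_k>w$ decreasing to $w$. Then $\log w_k\to\log w$ in $L^1(\omega)$. By upper semicontinuity, $\max_Ew/w_k<1$.
* Choose continuous $p_k>q_k>0$ with $p_k+q_k\le1$ and $(\log p_k,\log q_k)\to(\log p,\log q)$ in $L^1(\omega)$.

For the third choice, first approximate $(\log p,\log q)$ by continuous pairs. Compose them with the nearest-point projection onto the closed convex set $\{(s,t):s\ge t,\ e^s+e^t\le1\}$, which is $1$-Lipschitz. Then subtract $1/k$ from the second coordinate.

Put $a_k=p_k/w_k$ and $b_k=q_k/w_k$. Let $g_k=O_{a_k,b_k}B_{Y_k}$ have character $\gamma_k$. Then $|g_kO_w|\le1$, and $|g_kO_w|\to|\tilde f|$ on $\mathbb C_+$ by (5) and (7). By (N2), $\beta_k=\alpha/(\gamma_k\chi_w)$ tends to the trivial character.

Fix $k$. Since $\chi_{D_n}\to\beta_k\gamma_k$, Proposition 10 applies to $g_k$. Its functions satisfy $w|\Phi_n|\le1$ on $E$ for large $n$, because $\max_Ew(a_k+b_k)<1$. Hence
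$$\liminf_nm_n(z)\ge|(g_kO_w)(z)|\,|W_{\beta_k,\infty}(z)|.$$
Let $k\to\infty$ and use (8). This proves the claim.

Now pass to a subsequence along which $Q_n=F_nB_{D_n}O_w\to Q$ and $V_n=V_{\alpha_n,\zeta_n}\to V$.

By Proposition 7, $Q\in\mathcal A(\alpha)$. By the claim and equicontinuity, $|Q(\zeta)|=\lim m_n(\zeta_n)\ge M(\alpha,\zeta)$. So $Q$ is a maximizer for $(\alpha,\zeta)$. By Proposition 6(1) and its proof, so is $V$. By uniqueness, $Q=\tau V$ with $|\tau|=1$.

Then $|Q_n-\tau V_n|\to0$ locally uniformly in $\Omega$. Both $Q_n(\zeta_n)$ and $V_n(\zeta_n)$ tend to $M(\alpha,\zeta)>0$, so $\tau=1$. This proves (2). ∎

## 8. Proof of Theorem 2

Sufficiency is Theorem 1. For necessity, suppose that the series converges and that (2) holds. If $\zeta\in\hat{\mathbb R}$, we first apply a real Möbius map to arrange that $\zeta=\infty$.

With suitable unimodular constants, $B_n=B_{D_n}$ converges to a function $B\not\equiv0$. Let $\alpha$ be its character. The tails $B/B_n$ are bounded by $1$ and tend to $1$. Hence
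$$\int_E|B_\pm-B_{n,\pm}|^2\,d\lambda_i\le2-2\operatorname{Re}\,(B/B_n)(\pm i)\to0.$$
In particular $|B_\pm|=1$ a.e.

By (2) and Proposition 6, $Q_n=F_nB_n\to V:=V_{\alpha,\zeta}$. On $E$ we have $Q_{n,+}B_{n,-}=Q_{n,-}B_{n,+}$. Using (N1) and the strong convergence above, we obtain
$$V_+B_-=V_-B_+\quad\text{a.e. on }E.\tag{18}$$
By Proposition 6(2), it follows that $|V_\pm|=\frac12$ a.e.

Suppose that $\zeta$ is non-real. For real $t$, the function $Ve^{tC_1}/\cosh t$ lies in $\mathcal A(\alpha)$. Since $\operatorname{Re}C_1(\zeta)\ne0$, its modulus at $\zeta$ exceeds $V(\zeta)$ for small $t$ of the appropriate sign. This is a contradiction.

Suppose that $\zeta=\infty$. Uniqueness gives $V=V^*$, so $V_-=\overline{V_+}=1/(4V_+)$. Also $B_-=1/(B^*)_+$. Thus (18) reads $4V_+^2=B_+(B^*)_+$, and so $4V^2=BB^*$. In particular $|V|=\frac12|B|$ on $I_0$. But (9) gives $|Q_n|\ge|B_n|$ on $I_0$, and hence $|V|\ge|B|$ there. This contradicts $B\not\equiv0$. ∎
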